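\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\TD}{\mathcal{T}}

\title{Approximating a Geodesic $k$-Center of a Simple Polygon\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesic $k$-center problem for a simple $n$-gon $P$ asks for $k$ points of $P$ that minimize the largest geodesic distance from a point of $P$ to the nearest of them. For general $k$, the best known approximation factor is $2$. We give the first polynomial-time approximation scheme. It uses at most $k$ centers, and for each fixed $\eps>0$ it achieves the factor $1+\eps$ in time near-linear in $n+k$. The scheme extends to polygons with few holes. With arbitrarily many holes, every factor below $3/2$ is NP-hard.
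\end{abstract}

\section{Introduction}

Placing a few facilities so that no customer is far from all of them is one of the basic tasks of facility location and clustering. In the \emph{$k$-center problem} we are given a set $Q$ in a metric space, and we look for a set $C$ of at most $k$ points that minimizes the \emph{radius} $\max_{q\in Q}\min_{c\in C}d(q,c)$. The farthest-first traversal of Gonzalez~\cite{Gon} gives a $2$-approximation in any metric space. For $m$ points in the Euclidean plane, the case $k=2$ can be solved in $O(m\log m)$ time~\cite{COWX}. For general $k$, a $(1+\eps)$-approximation can be found in $O(m\log k)+(k/\eps)^{O(\sqrt k)}$ time~\cite{AP}, and it is NP-hard to approximate the radius within $1.822$~\cite{FG}.

When travel is confined to a polygon $P$ with $n$ vertices, distances are measured along shortest paths in $P$, and we speak of a \emph{geodesic $k$-center}. Two versions have been studied: $Q$ is the whole polygon, or $Q$ is a set of $m$ points in it. A geodesic $1$-center of a simple polygon can be computed in $O(n)$ time~\cite{ABB}. For $k=2$, Oh, De Carufel and Ahn~\cite{ODA} solved the first version in $O(n^2\log^2n)$ time. Oh, Bae and Ahn~\cite{OBA} solved the second in $O(m(m+n)\log^3(m+n)\log m)$ time. Both algorithms rest on splitting a boundary into two chains, one for each center.

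Much less is known for larger $k$. The hardness result of~\cite{FG} excludes an approximation scheme for point sets, but it does not apply when the whole polygon must be covered. For that version, Vigan~\cite{Vig} gave a $2$-approximation in $O(k^2(n+k)\log(n+k))$ time and proved NP-hardness for polygons with holes. To our knowledge, the factor $2$ has not been improved for simple polygons.

Better results are known for variants. If the centers must be vertices of a simple polygon, the problem can be solved exactly in polynomial time~\cite{BEL,SVK}. If they must lie on the boundary of a convex polygon, there is a $1.8841$-approximation~\cite{DX}. One can also fix the size of the covering objects and minimize their number. This admits a $9$-approximation for geodesic disks in a simple polygon~\cite{BK}, and an approximation scheme for connected pieces that fit in a unit square~\cite{AAB}. The shifting technique~\cite{HM} and the bicriteria schemes for planar graphs~\cite{EKM,FKS} also use $(1+\eps)k$ centers. Such guarantees do not bound the radius obtainable with $k$ centers.

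In this paper, we show that a geodesic $k$-center of a simple polygon can be approximated arbitrarily well for every $k$. Our algorithm is deterministic. It returns at most $k$ centers whose radius is at most $1+\eps$ times the optimum, in
\[
2^{O(\eps^{-4}\log(1/\eps))}\,(n+k)\log(n+k)\log\log(n+k)
\]
time (Theorem~\ref{thm:main}). If $P$ has $h$ holes, the exponent is multiplied by $O(\sqrt h\log(h+1))$. Some restriction on $h$ is necessary, because with arbitrarily many holes every factor below $3/2$ is NP-hard (Theorem~\ref{thm:hard}).

The method has two further consequences. For $m$ points in a simple polygon, the setting of~\cite{OBA}, it gives a $(1+\eps)$-approximation in $2^{\sqrt k\,\mathrm{poly}(1/\eps)}(n+m)\log(n+m)$ time (Theorem~\ref{thm:points}). The general parameterized scheme for planar metrics~\cite{ABBC} has an exponent at least linear in $k$. The method also gives an approximation scheme for packing $k$ congruent geodesic disks of maximum radius (Theorem~\ref{thm:pack}). Constant factors were known for this problem~\cite{Vig} and for its rectilinear relative~\cite{BF}.

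Our algorithm avoids extra centers by treating two parts of the polygon differently. Far from the boundary, the slightly larger radius lets a hexagonal pattern save enough disks to pay for cutting the region into independent squares. Near the boundary, the polygon has small treewidth, so dynamic programming loses no centers.

The difficulty in the second part is that a short path may cross arbitrarily many small features of $P$, so rounding errors can accumulate. We overcome this with a system of \emph{hubs}, through one of which every short path can be rerouted. Hubs play the role of the additive low-treewidth embeddings of~\cite{FKS,CCL}. We construct them directly in the polygon, borrowing the layering of tree-like spaces from~\cite{CDE} and the use of separators as portals from~\cite{Tho}. The dynamic program over distance labels is of a standard kind~\cite{DFHT,KLP}.

\section{Preliminaries}

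A \emph{polygon} $P$ is a compact connected region bounded by $h+1$ pairwise disjoint simple closed polygonal curves with $n$ vertices in total. It is \emph{simple} if $h=0$. The \emph{geodesic distance} $d(x,y)$ is the length of a shortest path from $x$ to $y$ in $P$, and $|\pi|$ denotes the length of a path $\pi$. The \emph{geodesic disk} $D_r(c)$ is the set of points $x\in P$ with $d(c,x)\le r$. We write $r^*_k$ for the smallest $r$ such that $k$ geodesic disks of radius $r$ cover $P$.

We assume that $1/\eps\ge2$ is an integer, and we set
\[
\delta=\eps/16\qquad\text{and}\qquad L=20/\eps .
\]
We work on a real RAM and use the floor function only to round to a grid. Since the output may have $k$ points, running times are measured in $n+k$.

We use the following known results.

\begin{lemma}[Fejes T\'oth~\cite{FT}]\label{lem:ft}
Covering a square of side $s$ requires at least $s^2/(\frac32\sqrt3)$ Euclidean unit disks. At most $s^2/(2\sqrt3)$ unit disks with disjoint interiors fit in the square.
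\end{lemma}

\begin{lemma}[Demaine et al.~\cite{DFHT}]\label{lem:dfht}
If every vertex of a planar graph is within $t\ge1$ edges of one of $g$ given vertices, then the graph has treewidth $O(t\sqrt g)$.
\end{lemma}

For an $N$-vertex graph of treewidth at most $w$, a tree decomposition with bags of size $O(w)$ can be computed in $2^{O(w)}N$ time~\cite{Kor}. If a vertex set induces a connected subgraph, then the nodes whose bags meet it form a subtree.

The \emph{shortest path map} of a point in a polygon with $n$ vertices can be built in $O(n\log n)$ time. It gives the distance to any query point in $O(\log n)$ time~\cite{HS}. In a triangulated simple polygon, the distances from one vertex to all others can be computed in linear time~\cite{GHL}. That algorithm only traverses the dual tree, so the polygon may touch itself at vertices.

The next lemma bounds the size of an instance in terms of its radius.

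\begin{lemma}\label{lem:size}
If $r^*_k\le r$, then $P$ has area at most $\pi kr^2$ and perimeter at most $6(n+k)r$.
\end{lemma}
\begin{proof}
Assume that $r=1$. The area bound holds because a geodesic disk lies in the Euclidean disk with the same center and radius.

The \emph{middle part} of an edge is the set of its points at distance more than $3$ from both endpoints. We claim that a disk $D_1(c)$ meets the middle parts of at most three edges. Let $B$ be the Euclidean disk of radius $2$ centered at $c$. Each such edge $e$ has both endpoints outside $B$, and it crosses $B$ in a chord at distance at most $1$ from $c$. These chords are pairwise disjoint.

Call the open part of $B$ on the exterior side of $e$ the \emph{cap} of $e$. The set $D_1(c)$ is path-connected, lies in the interior of $B$, and meets $e$. A path in $P$ cannot cross $e$, so $D_1(c)$ avoids the cap of $e$. Hence none of the other chords lies in this cap, and the caps are pairwise disjoint. Each cap is bounded by an arc of $\bd B$ of angle at least $2\pi/3$, which proves the claim.

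A disk $D_1(c)$ covers length at most $2$ on any edge. Thus the middle parts have total length at most $6k$, and the rest of the boundary has length at most $6n$.
\end{proof}

\paragraph{The Grid and the Triangulation.}
We always scale $P$ so that the radius being tested is $1$. We then lay a grid of closed square \emph{cells} of side $\delta/2$ over the plane. After a symbolic translation, no vertex of $P$ lies on a grid line and no grid point lies on $\bd P$. Triangulating the intersection of $P$ with each cell, without new vertices, gives a triangulation $\Delta$ of $P$.

Every triangle $\tau$ of $\Delta$ is convex and has diameter at most $\delta$. We denote its centroid by $p_\tau$. Each vertex of $\Delta$ is either a \emph{boundary vertex}, lying on $\bd P$, or a grid point in the interior of $P$.

Two triangles are adjacent in the \emph{dual graph} if they share an edge. The triangles containing any one point of $P$ are connected in the dual graph. Therefore the triangles meeting any path in $P$ are connected as well.

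\section{Centers Far from the Boundary}

We group the cells into a coarser grid of squares of side $L$. A square of this grid is \emph{deep} if it is contained in $P$. The following lemma shows that each deep square can be covered on its own at no extra cost.

\begin{lemma}\label{lem:deep}
For a deep square $S$, we can compute in $O(L^2)$ time a set $C_S\subset S$ with the following properties.
\begin{enumerate}
\item The geodesic disks of radius $1+\eps$ centered at $C_S$ cover $S$.
\item Every cover of $P$ by geodesic unit disks has at least $|C_S|$ centers that lie in $S$ at distance at least $2$ from $\bd S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=\frac32\sqrt3$. Tile the plane with regular hexagons of circumradius $1+\eps$, each of area $a(1+\eps)^2$. For each hexagon that meets $S$, put into $C_S$ the point of $S$ nearest to its center. Projecting onto $S$ does not increase the distance to any point of $S$, and distances within $S$ are Euclidean. This gives the first property.

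These hexagons lie in a square of side $L+8$. Since $(1+\eps)(L-6)=L+14-6\eps\ge L+8$, we have
\[
|C_S|\le\frac{(L+8)^2}{a(1+\eps)^2}\le\frac{(L-6)^2}{a}.
\]
Let $S'$ be the square of side $L-6$ concentric with $S$. A unit disk that meets $S'$ has its center in $S$, at distance at least $2$ from $\bd S$. By Lemma~\ref{lem:ft}, at least $(L-6)^2/a$ such disks are needed to cover $S'$.
\end{proof}

It remains to cover the triangles outside the deep squares. Section~\ref{sec:hubs} describes their distances by hubs. Section~\ref{sec:decision} uses the hubs to test a given radius, and Section~\ref{sec:main} searches over the radii.

\section{Hubs for Short Paths}\label{sec:hubs}

In this section we fix a set of triangles of $\Delta$, called \emph{clients}. A cell is \emph{occupied} if it contains a client. Let $T$ be the set of triangles in the cells at Euclidean distance at most $2$ from an occupied cell, and let $G$ be the dual graph restricted to $T$.

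We assume that we are given all triangles in the cells at distance at most $8$ from an occupied cell. Let $N$ be their number. A path in $P$ is \emph{short} if its length is at most $2$ and every triangle it meets belongs to $T$.

\subsection{Treewidth of the Dual Graph}

\begin{lemma}\label{lem:tw}
Suppose that every triangle of $T$ is within Euclidean distance $R\ge1$ of $\bd P$ or of one of $g\ge0$ given points. Then $G$ has treewidth $O((R/\delta)\sqrt{g+h+1})$.
\end{lemma}
\begin{proof}
For each given point, choose a cell containing it and mark one corner of that cell. We first show that every $\tau\in T$ has a vertex that is joined by $O(R/\delta)$ edges of $\Delta$ to a boundary vertex or a marked corner.

We may assume that $\tau$ has a vertex $v$ that is a grid point. Let $Z$ be a cell within distance $R$ of $\tau$ that meets $\bd P$ or is one of the chosen cells. Walk along grid lines from $v$ to $Z$, and then once around $Z$. This takes $O(R/\delta)$ steps.

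Until the walk meets $\bd P$ it follows edges of $\Delta$, and the first point of $\bd P$ on it is a boundary vertex. Suppose that it never meets $\bd P$. If $Z$ is a chosen cell, the walk visits a marked corner. Otherwise $Z$ contains a hole. The triangulation of $P\cap Z$ is then connected, and all its vertices except the four corners are boundary vertices. So some corner is adjacent to a boundary vertex.

Now define a graph $G^+$ with a node for each triangle of $\Delta$, each vertex of $\Delta$, and each component of $\bd P$. Join triangles that share an edge, join each triangle to its three vertices, and join each boundary vertex to its component. The graph $G^+$ is planar: draw the edges from the centroids to the edge midpoints and to the vertices, and place the last $h+1$ nodes outside $P$.

Adjacent vertices of $\Delta$ are two edges apart in $G^+$. Hence every triangle of $T$ is within $t=O(R/\delta)$ edges of one of at most $g+h+1$ nodes. The subgraph induced by all nodes within $t$ edges of these nodes contains $G$, and Lemma~\ref{lem:dfht} applies to it.
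\end{proof}

Let $w\ge1$ be an upper bound on the treewidth of $G$. We compute a rooted tree decomposition $\TD$ of $G$ with $O(N)$ nodes and bags of size $O(w)$. By duplicating bags, we arrange that each node has at most two children, and that each $\tau\in T$ has its own node whose bag contains it. We call this node the \emph{home} of $\tau$. Let
\[
b=w\,(\eps^{-2}+\log(h+2)).
\]

\subsection{Constructing the Hubs}

A \emph{hub} $x$ consists of a point $p_x\in P$, a subtree $\TD_x$ of $\TD$, and a set of triangles whose homes lie in $\TD_x$. These triangles are the \emph{users} of $x$. Each user $\tau$ has a \emph{label} $\ell(\tau,x)$, which is a multiple of $\delta$ satisfying
\[
d(p_\tau,p_x)\le\ell(\tau,x)\le4 .
\]
Thus the sum of two labels at the same hub is an upper bound on the distance between the two centroids.

\begin{lemma}\label{lem:hubs}
In $2^{O(b)}(n+N)\log(n+N)$ time we can compute a set of hubs with the following properties.
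\begin{enumerate}
\item[(a)] Each node of $\TD$ belongs to $\TD_x$ for $O(b)$ hubs $x$.
\item[(b)] If a short path $\pi$ joins a point of $\tau$ to a point of $\tau'$, then $\tau$ and $\tau'$ use a common hub $x$ with $\ell(\tau,x)+\ell(\tau',x)\le|\pi|+14\delta$.
\end{enumerate}
\end{lemma}

We construct hubs of three types and then prove the lemma. Call a triangle of $T$ \emph{thin} if all three of its vertices are boundary vertices. Let $G_0$ be the subgraph of $G$ induced by the thin triangles.

\begin{lemma}\label{lem:forest}
We can find in linear time a set $F$ of at most $h$ thin triangles such that $G_0-F$ is a forest.
\end{lemma}
\begin{proof}
Draw $G_0$ in the interior of $P$, through the centroids and the edge midpoints. Consider a bounded face of this drawing and an edge on its boundary. The edge of $\Delta$ dual to it has an endpoint in the face, and this endpoint is a boundary vertex. The drawing avoids $\bd P$, so the face contains a whole component of $\bd P$.

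This component is not the outer one, which lies in the unbounded face. Hence there are at most $h$ bounded faces, and a spanning forest of $G_0$ omits at most $h$ edges. We put one endpoint of each omitted edge into $F$.
\end{proof}

\paragraph{Grid Hubs.}
For each grid point $v$ that is a vertex of a triangle of $T$, consider the triangles $\tau\in T$ with $d(v,p_\tau)\le3$. For each connected component that they induce in $G$, we create a hub $x$ with $p_x=v$ whose users are the triangles of that component. The label of $\tau$ is $d(v,p_\tau)$ rounded up to a multiple of $\delta$. The subtree $\TD_x$ consists of the nodes whose bags contain a user.

Only $O(\delta^{-2})$ grid points lie within Euclidean distance $3$ of $p_\tau$. So each triangle uses $O(\delta^{-2})$ grid hubs.

A path of length at most $3$ from $v$ stays in the axis-parallel square of side $6$ centered at $v$. We therefore compute the labels from the shortest path map of $v$ in its component of the intersection of $P$ with this square. Each of the $N$ given triangles lies in $O(\delta^{-2})$ such squares, so the total time is $O(\delta^{-2}N\log N)$.

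\paragraph{Tree Hubs.}
Let $Y$ be a tree of the forest $G_0-F$. Gluing its triangles along their common edges gives a triangulated disk $W$ with dual tree $Y$. Root $Y$ at any triangle and let $o$ be a vertex of that triangle. For $p\in W$, let $\rho(p)$ be the length of a shortest path from $o$ to $p$ within $W$. We compute $\rho$ at all vertices of $W$ in linear time.

We count each triangle as its own ancestor and descendant. The \emph{level} of $\tau\in Y$ is
\[
\lev(\tau)=\bigl\lfloor\max\{\rho(v):v\text{ is a vertex of an ancestor of }\tau\}/\delta\bigr\rfloor .
\]
Levels do not decrease from a parent to a child. Moreover,
\begin{equation}\label{eq:level}
\delta\,\lev(\tau)-\delta\;\le\;\rho(p)\;\le\;\delta\,\lev(\tau)+2\delta\qquad\text{for all }p\in\tau .
\end{equation}
The first inequality holds because a shortest path from $o$ to $p$ meets every ancestor of $\tau$. This gives $\rho(v)\le\rho(p)+\delta$ for every vertex $v$ in the definition. The second holds because $p$ is within $\delta$ of a vertex of $\tau$.

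A triangle $\eta\in Y$ is a \emph{head} if it is the root or its level exceeds that of its parent. For each head $\eta$ we create a hub $x$ with $p_x=p_\eta$. Its users are the descendants $\tau$ of $\eta$ with $\lev(\tau)-\lev(\eta)\le3/\delta$, and their labels are
\[
\ell(\tau,x)=\delta\,(\lev(\tau)-\lev(\eta)+4).
\]
To see that the labels are valid, take a point $q\in\eta$ on a shortest path from $o$ to $p_\tau$ in $W$. By~\eqref{eq:level},
\[
d(p_\eta,p_\tau)\le\delta+\rho(p_\tau)-\rho(q)\le\ell(\tau,x).
\]

The users of $x$ are connected in $G$, and we let $\TD_x$ consist of the nodes whose bags contain a user. The heads among the ancestors of a triangle have distinct levels. So each triangle uses $O(1/\delta)$ tree hubs, and all of them can be computed in $O(N/\delta)$ time.

\paragraph{Separator Hubs.}
These are needed only if $P$ has holes. Mark the homes of the triangles of $F$. Starting with $\mathcal S=\TD$, apply the following step to each subtree $\mathcal S$ that contains a mark.

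Choose a node $s\in\mathcal S$ such that each component of $\mathcal S-s$ contains at most half of the marks of $\mathcal S$. For each triangle $\beta$ in the bag of $s$, create a hub $x$ with $p_x=p_\beta$ and $\TD_x=\mathcal S$. Its users are the triangles $\tau$ with home in $\mathcal S$ and $d(p_\beta,p_\tau)\le3$. Their labels are these distances, rounded up to multiples of $\delta$. Then recurse on the components of $\mathcal S-s$.

The recursion has depth $O(\log(h+2))$. Hence each node of $\TD$ lies in the subtrees of $O(w\log(h+2))$ separator hubs. There are $O(wh\log(h+2))$ such hubs in total, and we compute the labels of each from one shortest path map in $P$.

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
A bag has $O(w)$ triangles, and each of them uses $O(\delta^{-2})$ grid and tree hubs. Together with the bound for separator hubs, this proves (a). The time bound follows from the constructions, since $2^{O(b)}$ dominates every fixed polynomial in $w$, $h$ and $1/\eps$.

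For (b), let $Z\subseteq T$ be the set of triangles meeting $\pi$. It is connected in $G$ and contains $\tau$ and $\tau'$. We distinguish three cases.

\emph{Case 1: some triangle of $Z$ is not thin.} This triangle has a grid point $v$ as a vertex, and $v$ is within geodesic distance $\delta$ of a point $q\in\pi$. Every $\sigma\in Z$ satisfies $d(v,p_\sigma)\le2+2\delta\le3$. Since $Z$ is connected, all its triangles use the same grid hub $x$ at $v$. Splitting $\pi$ at $q$ gives
\[
d(p_\tau,v)+d(v,p_{\tau'})\le|\pi|+4\delta .
\]
Rounding adds at most $2\delta$.

\emph{Case 2: $Z$ contains a triangle of $F$.} The nodes whose bags meet $Z$ form a subtree $\TD_Z$. It contains a mark and the homes of $\tau$ and $\tau'$. Follow the recursion from $\mathcal S=\TD$. If the chosen node $s$ is not in $\TD_Z$, then $\TD_Z$ lies in one component of $\mathcal S-s$, and the recursion continues in that component.

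So we eventually have $s\in\TD_Z\subseteq\mathcal S$. The bag of $s$ then contains a triangle $\beta\in Z$, and $p_\beta$ is within geodesic distance $\delta$ of $\pi$. The estimates of Case~1 apply to the separator hub created for $\beta$ at this step.

\emph{Case 3: $Z$ lies in $G_0-F$.} Then $Z$ lies in a single tree $Y$. Every triangle containing a point of $\pi$ belongs to $Y$, so $\pi$ is also a path in the disk $W$. Since $Z$ is connected, it contains the lowest common ancestor $\mu$ of $\tau$ and $\tau'$. Let $\eta$ be the highest ancestor of $\mu$ with $\lev(\eta)=\lev(\mu)$. It is a head; let $x$ be its hub.

Split $\pi$ at a point $q\in\mu$. Let $\pi_1$ be the part between $q$ and the endpoint $p\in\tau$. By~\eqref{eq:level},
\[
|\pi_1|\ge\rho(p)-\rho(q)\ge\delta\,(\lev(\tau)-\lev(\eta))-3\delta .
\]
Thus $\lev(\tau)-\lev(\eta)\le2/\delta+3\le3/\delta$, so $\tau$ uses $x$, and $\ell(\tau,x)\le|\pi_1|+7\delta$. The same argument applies to $\tau'$ and the other part of $\pi$. Adding the two bounds proves (b).
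\end{proof}

\section{Decision Algorithm for a Radius}\label{sec:decision}

We first show how to cover the clients without using more disks than the optimum. For a node $s$ of $\TD$, let $H(s)$ be the set of hubs $x$ with $s\in\TD_x$. Suppose that the home of a triangle is $s$ or lies below $s$. Then each hub it uses either belongs to $H(s)$ or has its subtree strictly below $s$.

\begin{lemma}\label{lem:dp}
Let $\kappa$ be the minimum number of geodesic unit disks whose union meets every client. In $2^{O(b\log(1/\eps))}(n+N)\log(n+N)$ time we can compute at most $\kappa$ geodesic disks of radius $1+\eps$ whose union contains every client.
\end{lemma}
\begin{proof}
Call a set $C\subseteq T$ \emph{feasible} if every client $\tau$ shares a hub $x$ with some $c\in C$ such that
\[
\ell(\tau,x)+\ell(c,x)\le1+14\delta .
\]
In that case every point of $\tau$ is within geodesic distance $1+15\delta\le1+\eps$ of $p_c$.

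There is a feasible set of size at most $\kappa$. Indeed, take $\kappa$ unit disks whose union meets every client, and choose for each of them a triangle containing its center. Each client is joined to one of these centers by a path of length at most $1$. This path is short by the definition of $T$, so Lemma~\ref{lem:hubs}(b) supplies the required hub. It therefore suffices to compute a smallest feasible set.

A set $C$ is feasible if and only if the hubs can be given values $\lambda(x)\in\{0,\delta,2\delta,\dots,4,\infty\}$ that satisfy two conditions.
\begin{enumerate}
\item[(i)] Every hub $x$ with a finite value is \emph{supported}, that is, some user $c\in C$ has $\ell(c,x)\le\lambda(x)$.
\item[(ii)] Every client $\tau$ uses a hub $x$ with $\ell(\tau,x)+\lambda(x)\le1+14\delta$.
\end{enumerate}

For each node $s$ we fill a table indexed by an assignment $\lambda$ on $H(s)$ and a subset $A\subseteq H(s)$. The entry is the minimum size of a set $C$ of triangles, with homes at or below $s$, that meets the following requirement. The assignment $\lambda$ must extend to the hubs lying strictly below $s$ so that (i) holds for those hubs, every hub of $A$ is supported, and (ii) holds for all clients with homes at or below $s$.

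To compute an entry, we try all combinations of entries of the children that agree with $\lambda$ on common hubs. If $s$ is the home of a triangle, we try both including and excluding it. We accept a combination if it passes three tests.
\begin{itemize}
\item If the triangle at $s$ is a client, it satisfies (ii).
\item Each hub of $A$ lies in the subset of a child, or is supported by the triangle at $s$ and that triangle is included.
\item Each hub of a child that has a finite value and is not in $H(s)$ lies in the subset of that child.
\end{itemize}
A hub common to both children belongs to $H(s)$, so these tests are necessary and sufficient. At the root we take the best entry in which $A$ contains all hubs with finite values, and we recover $C$ by backtracking.

By Lemma~\ref{lem:hubs}(a), each of the $O(N)$ nodes takes $(1/\delta)^{O(b)}$ time.
\end{proof}

From now on, $K(\eps,h)$ denotes a quantity of the form
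\[
2^{O(\eps^{-4}\log(1/\eps)\,\sqrt{h+1}\,\log(h+2))}.
\]

\begin{theorem}\label{thm:decision}
Given $P$, $k$ and $r>0$, in $K(\eps,h)\,(n+k)\log(n+k)$ time we can either compute at most $k$ geodesic disks of radius $(1+\eps)r$ that cover $P$, or correctly report that $r<r^*_k$.
\end{theorem}
\begin{proof}
Scale so that $r=1$. If the area exceeds $\pi k$ or the perimeter exceeds $6(n+k)$, we report that $r<r^*_k$. This is correct by Lemma~\ref{lem:size}.

Otherwise, $\bd P$ meets $O((n+k)/\delta)$ cells and crosses grid lines $O((n+k)/\delta)$ times, and $P$ contains $O(k/\delta^2)$ cells. Hence $\Delta$ has $O((n+k)/\delta^2)$ triangles. We build it by sorting the crossings along the grid lines and triangulating each cell by a plane sweep. This costs a logarithmic factor more than its size.

Let the clients be the triangles in the squares that are not deep. Such a square contains a point outside $P$, so every client is within Euclidean distance $\sqrt2L$ of $\bd P$. Thus every triangle of $T$ is within distance $2L$ of $\bd P$. Lemma~\ref{lem:tw} with $g=0$ gives $w=O(\eps^{-2}\sqrt{h+1})$, and hence
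\[
b=O(\eps^{-4}\sqrt{h+1}\,\log(h+2)).
\]

We cover the clients by Lemma~\ref{lem:dp} and each deep square $S$ by the set $C_S$ of Lemma~\ref{lem:deep}. Together these disks of radius $1+\eps$ cover $P$. If there are at most $k$ of them, we return them. Otherwise we report that $r<r^*_k$.

To see that this report is correct, suppose that $k$ unit disks cover $P$. For each deep square $S$, at least $|C_S|$ of them are centered in $S$ at distance at least $2$ from $\bd S$. These disks meet no client, and no disk is counted for two squares. So the other disks cover all clients, which gives
\[
\kappa+\sum_S|C_S|\le k .
\]
Hence the algorithm returns a cover. The time bound follows from Lemma~\ref{lem:dp}.
\end{proof}

\section{Computing an Approximate $k$-Center}\label{sec:main}

\subsection{Covering the Polygon}

We obtain our main result by a binary search with the decision algorithm.

\begin{theorem}\label{thm:main}
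Let $P$ be a polygon with $n$ vertices and $h$ holes, and let $k\ge1$. We can compute at most $k$ geodesic disks of radius at most $(1+\eps)r^*_k$ that cover $P$ in
\[
K(\eps,h)\,(n+k)\log(n+k)\log\log(n+k)
\]
time. In particular, the geodesic $k$-center problem for simple polygons has a polynomial-time approximation scheme that runs in near-linear time for each fixed $\eps$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the perimeter of $P$. Any two points of $P$ are joined by a path of length at most $\Lambda$. To see this, follow the segment between them, which has length at most $\Lambda/2$. Whenever it meets a component of $\bd P$, take the shorter way along that component to the last point it shares with the segment. Together with Lemma~\ref{lem:size}, this gives
\[
\frac{\Lambda}{6(n+k)}\le r^*_k\le\Lambda .
\]

Let $r_i=(1+\eps)^i\Lambda/(7(n+k))$, and let $I=O(\eps^{-1}\log(n+k))$ be the first index with $r_I\ge\Lambda$. Then $r_0<r^*_k$, and the algorithm of Theorem~\ref{thm:decision} returns a cover for $r_I$.

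We maintain indices $i<j$ such that $r_i<r^*_k$ and a cover has been returned for $r_j$. Testing the middle index lets us replace one of them. After $O(\log I)$ tests we have $j=i+1$, and the cover has radius
\[
(1+\eps)r_j=(1+\eps)^2r_i<(1+\eps)^2r^*_k .
\]
Running the algorithm with $\eps/3$ in place of $\eps$ proves the theorem.
\end{proof}

For fixed $\eps$, the running time remains polynomial for up to $O\bigl((\log n/\log\log n)^2\bigr)$ holes.

\subsection{Covering a Set of Points}

Lemma~\ref{lem:deep} has no counterpart for a finite set $Q$. However, the part of $P$ near $Q$ has treewidth proportional to $\sqrt{k+h}$, and this suffices for the following bound.

\begin{theorem}\label{thm:points}
Let $Q$ be a set of $m$ points in a polygon with $n$ vertices and $h$ holes. A $(1+\eps)$-approximate geodesic $k$-center of $Q$ can be computed in
\[
2^{O(\eps^{-3}\log(1/\eps)\,\sqrt{k+h}\,\log(h+2))}\,(n+m)\log(n+m)
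\]
time.
\end{theorem}
\begin{proof}
Let $r^*$ be the optimal radius. Using $k$ shortest path maps, the algorithm of Gonzalez~\cite{Gon} finds $k$ \emph{seeds} whose radius $\hat r$ satisfies $r^*\le\hat r\le2r^*$. We may assume that $\hat r>0$. We test the values $r=(1+\eps)^i\hat r/2$ for $i=0,1,\dots$ until a test succeeds.

For one test, scale so that $r=1$. Then every point of $Q$ is within distance $2$ of a seed. For each point of $Q$, make one triangle containing it a client. The triangles needed in Section~\ref{sec:hubs} lie in $O(k/\delta^2)$ cells around the seeds. We compute them by clipping $P$ to each of these cells, so $N=O(kn/\delta^2)$. We then locate the points of $Q$ among them.

Every triangle of $T$ is within Euclidean distance $5$ of a seed. Lemma~\ref{lem:tw} with $g=k$ gives $w=O(\eps^{-1}\sqrt{k+h})$. We apply Lemma~\ref{lem:dp}, and the test succeeds if it returns at most $k$ disks.

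Every test with $r\ge r^*$ succeeds. So we stop after $O(1/\eps)$ tests, with radius at most $(1+\eps)^2r^*$. All factors polynomial in $k$ and $1/\eps$ are absorbed by the exponential term. Finally, replace $\eps$ by $\eps/3$.
\end{proof}

\subsection{Packing Geodesic Disks}

For $k\ge2$, let $s^*$ be the largest number such that $P$ contains $k$ points with pairwise geodesic distances at least $s^*$. Then $s^*/2$ is the largest radius of $k$ non-overlapping congruent geodesic disks centered in $P$.

\begin{theorem}\label{thm:pack}
Within the time bound of Theorem~\ref{thm:main}, we can compute $k$ points of $P$ with pairwise geodesic distances at least $(1-\eps)s^*$.
\end{theorem}
\begin{proof}
We have $r^*_{k-1}\le s^*\le2r^*_{k-1}$. The first inequality follows from the farthest-first traversal. The second holds because two of any $k$ points lie in the same disk of a cover by $k-1$ disks.

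Theorem~\ref{thm:main} gives a number $\hat r$ with $r^*_{k-1}\le\hat r\le2r^*_{k-1}$. We test all values $s=(1+\eps)^i\hat r/2$ in $[\hat r/2,2\hat r]$. For one test, scale so that $s=2$. Then $r^*_{k-1}\le4$, so $\Delta$ has $O((n+k)/\delta^2)$ triangles by Lemma~\ref{lem:size}. We choose the clients as in Theorem~\ref{thm:decision}. Let $O$ be any subset of $P$ with pairwise geodesic distances at least $2$.

\emph{Deep squares.} A deep square $S$ contains at most $(L+2)^2/(2\sqrt3)$ points of $O$, by Lemma~\ref{lem:ft}. Tile the plane with regular hexagons of inradius $1-\eps$, and select their centers in the concentric square of side $L-4$. The selected hexagons cover the concentric square of side $L-7$. Since $L-7\ge(1-\eps)(L+2)$, their number is at least
\[
\frac{(L-7)^2}{2\sqrt3\,(1-\eps)^2}\ge\frac{(L+2)^2}{2\sqrt3}.
\]
The selected points are at distance at least $2-2\eps$ from each other, and at least $2$ from all other squares.

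\emph{Clients.} Call a set of clients \emph{separated} if any two of them, $c\ne c'$, satisfy $\ell(c,x)+\ell(c',x)\ge2-2\delta$ at every hub $x$ that they share. For each point of $O$ outside the deep squares, choose a client containing it. These clients are distinct. Their centroids are at least $2-2\delta$ apart, so they form a separated set.

Conversely, the centroids of a separated set are at least $2-\eps$ apart. Otherwise a shortest path between two of them would be short, and Lemma~\ref{lem:hubs}(b) would give a common hub with label sum less than $2-\eps+14\delta=2-2\delta$.

We find a largest separated set by dynamic programming on $\TD$. The state at a node $u$ records, for each $x\in H(u)$, the smallest label at $x$ of a selected user with home at or below $u$, or $\infty$ if there is none. The two children and the triangle at $u$ each contribute one such value. We require that any two of the three sum to at least $2-2\delta$. This takes $(1/\delta)^{O(b)}$ time per node.

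Altogether we select at least $|O|$ points, with pairwise distances at least $(1-\eps)s$. So we obtain at least $k$ points whenever $s\le s^*$. The largest value of $s$ for which we obtain $k$ points is therefore at least $s^*/(1+\eps)$. Replacing $\eps$ by $\eps/2$ completes the proof.
\end{proof}

\section{Polygons with Many Holes}

Finally, we show that Theorem~\ref{thm:main} cannot be extended to polynomial time for all polygons unless $\mathrm P=\mathrm{NP}$. We use the pendant paths from Vigan's NP-hardness proof~\cite{Vig} and observe that they create a gap in the radius. Whether a factor between $3/2$ and $2$ can be achieved for such polygons remains open.

\begin{theorem}\label{thm:hard}
For polygons with arbitrarily many holes, it is NP-hard to approximate $r^*_k$ within any constant factor smaller than $3/2$.
\end{theorem}
\begin{proof}
Vertex cover is NP-hard for connected planar graphs $(V,E)$ of maximum degree $3$~\cite{GJ}. Subdividing every edge twice increases the size of a minimum vertex cover by exactly $|E|$. So we may also assume that the graph has no triangle.

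Fix a small constant $\gamma>0$. Take a planar orthogonal drawing of the graph on a grid of polynomial size, and shrink it until every edge has length at most $\gamma$. On each edge $e$, remove a small straight piece and insert a gadget in an empty box around it.

The gadget consists of three rectilinear serpentine curves of length $1/2$ that are disjoint except for one common endpoint. Two of them end at the ends of the removed piece, and the third ends at a \emph{tip} $t_e$. The box has inverse polynomial size, so polynomially many segments suffice.

In the resulting network, every edge has length between $1$ and $1+\gamma$. The tip $t_e$ is at distance between $1$ and $1+\gamma$ from each endpoint of $e$. Hence the tips of two edges without a common endpoint are at distance at least $3$.

Let $P$ be the Minkowski sum of the network with a small axis-parallel square. For a square smaller than the gaps in the drawing, $P$ has $|E|-|V|+1$ holes. A path in $P$ is then shorter than the corresponding path in the network by at most a constant times the side of the square per segment. So we can choose an inverse polynomial side such that distances decrease by at most $\gamma$, and every point of $P$ is within distance $\gamma$ of the network.

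If the graph has a vertex cover of size $k$, then centers at its vertices show that $r^*_k\le1+2\gamma$.

Conversely, suppose that $r^*_k<(3-\gamma)/2$. The tips in any one disk of an optimal cover belong to pairwise adjacent edges. As there is no triangle, these edges share a vertex. Choosing one such vertex for each disk gives a vertex cover of size at most $k$.

The ratio $(3-\gamma)/(2+4\gamma)$ tends to $3/2$ as $\gamma$ tends to $0$, which proves the theorem.
\end{proof}

The polygon in this reduction has at most $|V|$ holes. An algorithm with a factor below $3/2$ and running time $2^{o(\sqrt h)}(n+k)^{O(1)}$ would therefore solve vertex cover on planar graphs of maximum degree $3$ in $2^{o(\sqrt{|V|})}$ time. In this sense, the exponent in Theorem~\ref{thm:main} is the natural one up to the factor $\log(h+2)$.

\end{document}
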